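\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbf B}
\newcommand{\Be}{\mathbf S}
\newcommand{\Ca}{\mathbf C}
\newcommand{\W}{\mathscr W}
\newcommand{\Leb}{\mathscr L}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title{Burkholder Integrals and Averages of Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Astala, Iwaniec, Prause and Saksman proved that
$\int_\DD\B_p(Df)\leqslant\pi$, where $\B_p$ is the Burkholder functional, $f$ is the principal solution of a Beltrami equation with coefficient $\mu$ supported in the unit disk, and $2\leqslant p\leqslant 1+1/\|\mu\|_\infty$. We give a short proof, end-point included. For smooth coefficients, and up to an arbitrarily small loss in the exponent, the integrand is bounded at every point by an average of Jacobians. The averaging measure is a Poisson kernel with its minimum removed. The proof uses no interpolation theorem and no variational problem.
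\end{abstract}

\maketitle

\section{Introduction}

Following Morrey \cite{M}, one calls a continuous function $\mathbf E:\R^{2\times2}\to\R$ \emph{quasiconcave} at a matrix $A$ if
\[
\int_\Omega \mathbf E(Df)\dd z\leqslant \mathbf E(A)\,|\Omega|
\]
for all bounded domains $\Omega$ and all $f\in A+\mathscr C^\infty_\circ(\Omega)$. The determinant satisfies this with equality. Morrey asked whether concavity along rank-one lines is sufficient, and a central test case has been the functional of Burkholder \cite{Bu},
\[
\B_p(A)=\Big(\frac p2\det A+\Big(1-\frac p2\Big)|A|^2\Big)|A|^{p-2},
\qquad 2\leqslant p<\infty ,
\]
where $|A|$ is the operator norm. Note that $\B_2=\det$ and $\B_p(Id)=1$.

This note gives a simple proof of the following results of Astala, Iwaniec, Prause and Saksman \cite{AIPS}. They state the first one for $f\in Id+\mathscr C^\infty_\circ(\Omega)$.

\begin{theorem}\label{first}
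Let $\Omega\subset\C$ be a bounded open set and let $p\geqslant2$. If $f\in Id+\W^{1,2}_0(\Omega)$ and $\B_p(Df)\geqslant0$ almost everywhere, then
\begin{equation}\label{goal}
\int_\Omega\B_p(Df)\dd z\leqslant|\Omega| .
\end{equation}
\end{theorem}

Recall that a homeomorphism $f\in\W^{1,2}_{loc}$ is $K$-quasiconformal if $|Df|^2\leqslant KJ(z,f)$ almost everywhere, where $J(z,f)=\det Df(z)$. In that case
\begin{equation}\label{lower}
\B_p(Df)\geqslant\frac{2K-p(K-1)}{2K}\,|Df|^p .
\end{equation}

\begin{theorem}\label{second}
Let $f$ be a $K$-quasiconformal self-map of a bounded open set $\Omega\subset\C$, continuous on $\overline\Omega$ and fixing every point of $\partial\Omega$. Then \eqref{goal} holds for $2\leqslant p\leqslant 2K/(K-1)$. It is an equality for the piecewise radial mappings of Section~\ref{radial}.
\end{theorem}

In view of \eqref{lower}, this contains the higher integrability theorem of Astala \cite{As} with the best constant. Both statements follow from an inequality for principal solutions of the Beltrami equation, Theorem~\ref{main} below, which is also due to \cite{AIPS}.

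We know of two earlier routes to these results. The original one places $f$ in a holomorphic family of mappings, in the tradition of \cite{As,EH}. Its core is an interpolation theorem for non-vanishing analytic families. That theorem is proved by dualizing the $\Leb^p$-norms against a probability density, applying Harnack's inequality, and exhausting the measure space. The non-vanishing comes from Schauder theory. The results were extended to general linear boundary values in \cite{AFGKK}.

The second route is recent. Agazzi et al.\ \cite{A+} proved that $\B_p$ is quasiconcave with no sign condition, and so settled Iwaniec's conjecture on the norm of the Beurling transform. They work with an auxiliary integrand $L$ of Burkholder and \v Sver\'ak. They project one coordinate of the map onto a convex set of Lipschitz functions, and analyse the resulting variational inequality by means of cones and difference quotients. Then $\B_p$ is recovered as an integral of dilates of $L$, as in \cite{BM}. To reach Theorem~\ref{main} one must still pass from smooth periodic maps to principal solutions, whose derivatives need not lie in $\Leb^p$ at the end-point. The result of \cite{A+} is much stronger than the theorems above, and we do not recover it.

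Our argument bounds the integrand directly by Jacobians, and the only equations it solves are linear. It rests on the following property of harmonic functions.

\begin{lemma}[Averaging Lemma]\label{average}
Let $2<q<p<\infty$. There is a probability measure $\nu$, carried by a circle $|\lambda|=\rho<1$, such that
\[
\exp\Big(q\,u\Big(\frac1{p-1}\Big)\Big)\leqslant\int e^{2u(\lambda)}\dd\nu(\lambda)
\]
for every real harmonic function $u$ in the unit disk $\DD$ with $u(0)=0$.
\end{lemma}

Since $\nu$ does not depend on $u$, the lemma can be applied separately at each point $z$. For smooth data this gives
\begin{equation}\label{pointwise}
\B_p(Df(z))\,|Df(z)|^{q-p}\leqslant\int J(z,F^\lambda)\dd\nu(\lambda),
\end{equation}
where the $F^\lambda$ are principal solutions. Each Jacobian has integral at most $\pi$ over $\DD$, so it only remains to integrate and let $q\nearrow p$.

The family $F^\lambda$, and the multiple of $F^\lambda_z$ to which we apply the lemma, are taken from \cite{AIPS}. Removing the minimum of the Poisson kernel is the usual proof of Harnack's inequality, and the pointwise use of Poisson's formula with Jensen's inequality is familiar from Calder\'on's work on interpolation \cite{Ca}. Our contribution is to combine these into \eqref{pointwise}, which we have not found in the literature.

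\section{Proof of the Averaging Lemma}

Put $s=1/(q-1)$ and $\rho=(q-1)/(p-1)$. Both lie in $(0,1)$, and $\rho s=1/(p-1)$. The Poisson kernel at $s$ has mean value $1$ and satisfies
\[
P(\theta)=\frac{1-s^2}{|e^{i\theta}-s|^2}\geqslant\frac{1-s}{1+s}=1-\frac2q .
\]
Therefore
\[
\dd\nu=\frac q2\Big(P(\theta)-1+\frac2q\Big)\frac{\dd\theta}{2\pi},
\qquad\lambda=\rho e^{i\theta},
\]
is a probability measure. By Poisson's formula and the mean value property,
\[
\int2u\dd\nu=q\,u(\rho s)-(q-2)\,u(0)=q\,u\Big(\frac1{p-1}\Big).
\]
Now apply Jensen's inequality to the exponential function. \qed

\section{Proofs of the Main Theorems}

We first collect some classical facts on the Beltrami equation, with proofs. We take for granted only the basic $\Leb^2$-theory of two operators \cite[Chapter~4]{AIM}. The \emph{Beurling transform} $\Be$ is the Fourier multiplier with the even, unimodular symbol $\bar\xi/\xi$. Thus it is an isometry of $\Leb^2(\C)$, it commutes with derivatives, and
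\[
(\Be\omega)_{\bar z}=\omega_z,\qquad\int_\C\eta\,\Be\omega=\int_\C\omega\,\Be\eta .
\]
If $\omega\in\Leb^2(\C)$ vanishes outside $\DD$, its \emph{Cauchy transform} $\Ca\omega=\frac1{\pi z}*\omega$ belongs to $\W^{1,2}_{loc}(\C)$, is holomorphic and $O(1/z)$ near infinity, and satisfies
\[
(\Ca\omega)_{\bar z}=\omega,\qquad(\Ca\omega)_z=\Be\omega .
\]

Let $|\mu|\leqslant k\chi_\DD$ with $k<1$. A \emph{principal solution} is a function $f\in\W^{1,2}_{loc}(\C)$ with
\[
f_{\bar z}=\mu f_z,\qquad f(z)=z+O(1/z)\quad\text{as }z\to\infty .
\]
By Weyl's lemma and Liouville's theorem, this means that $f=z+\Ca\omega$ with $(I-\mu\Be)\omega=\mu$. Since $\|\mu\Be\|\leqslant k$, there is exactly one principal solution. If $|\mu_j|\leqslant k\chi_\DD$ and $\mu_j\to\mu$ almost everywhere, then the corresponding solutions $f_j=z+\Ca\omega_j$ satisfy
\[
(I-\mu_j\Be)(\omega_j-\omega)=(\mu_j-\mu)f_z\to0\quad\text{in }\Leb^2(\C).
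\]
Hence
\begin{equation}\label{stable}
\|Df_j-Df\|_{\Leb^2(\C)}\to0 .
\end{equation}

\begin{lemma}[Area theorem]\label{area}
Every principal solution has $\int_\DD J(z,f)\dd z\leqslant\pi$.
\end{lemma}

\begin{proof}
In $\DD$ we have $\Ca\chi_\DD=\bar z$, and so $\Be\chi_\DD=0$ there. Thus $\int_\DD\Be\omega=\int_\DD\omega\,\Be\chi_\DD=0$, and
\[
\int_\DD J(z,f)=\int_\DD\big(|1+\Be\omega|^2-|\omega|^2\big)
=\pi+\int_\DD|\Be\omega|^2-\|\omega\|_2^2\leqslant\pi .\qedhere
\]
\end{proof}

The next lemma is Ahlfors' construction of $\log f_z$, see \cite[Chapter~V]{Ah}, carried out with a parameter.

\begin{lemma}[Logarithm of the derivative]\label{log}
Let $\mu_\lambda(z)$ be smooth on $\DD\times\C$ and holomorphic in $\lambda$, with $|\mu_\lambda|\leqslant|\lambda|\chi_\DD$. Then the principal solutions $F^\lambda$ satisfy $F^\lambda_z=e^{\sigma_\lambda}$, where $\sigma_\lambda(z)$ is jointly continuous and holomorphic in $\lambda$, and $\sigma_0=0$.
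\end{lemma}

\begin{proof}
Fix $t<1$ and give $\W^{1,2}(\C)$ the norm $\|\psi\|_2+\delta\|\nabla\psi\|_2$. For $|\lambda|\leqslant t$ the operator $\mu_\lambda\Be$ has norm at most $t+\delta\|\nabla\mu_\lambda\|_\infty$, which is below $(1+t)/2$ if $\delta$ is small. Hence
\[
\psi_\lambda=\sum_{n\geqslant0}(\mu_\lambda\Be)^n(\mu_\lambda)_z
\]
is a holomorphic function of $\lambda\in\DD$ with values in $\W^{1,2}(\C)\subset\Leb^4(\C)$, and $\psi_\lambda=0$ outside $\DD$. By H\"older's inequality, $\Ca$ maps $\Leb^4(\DD)$ boundedly into the bounded continuous functions. So $\sigma_\lambda=\Ca\psi_\lambda$ has the stated regularity, and $\sigma_0=0$.

Drop the index $\lambda$. The identity $\psi=\mu\Be\psi+\mu_z$ reads $\sigma_{\bar z}=\mu\sigma_z+\mu_z$, so $g=e^\sigma$ satisfies $g_{\bar z}=(\mu g)_z$. Put $F=z+\Ca(\mu g)$. Then $F_z-g=1+\Be(\mu g)-g$ has zero $\bar z$-derivative and tends to $0$ at infinity. Thus $F_z=g$ and $F_{\bar z}=\mu g=\mu F_z$, so $F$ is the principal solution.
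\end{proof}

Since $|Df|=|f_z|+|f_{\bar z}|$ and $J(z,f)=|f_z|^2-|f_{\bar z}|^2$, a solution of $f_{\bar z}=\mu f_z$ has
\begin{equation}\label{weight}
\B_p(Df)=\big(|f_z|-(p-1)|f_{\bar z}|\big)|Df|^{p-1}=\beta\,|Df|^p,
\qquad\beta:=1-\frac{p|\mu|}{1+|\mu|}.
\end{equation}

\begin{theorem}[Inequality for principal solutions]\label{main}
Let $|\mu|\leqslant k\chi_\DD$ with $0\leqslant k<1$, and let $f$ be the principal solution. Then, for $2\leqslant p\leqslant1+1/k$,
\begin{equation}\label{mainineq}
\int_\DD\Big(1-\frac{p|\mu|}{1+|\mu|}\Big)|Df|^p\dd z\leqslant\pi .
\end{equation}
\end{theorem}

\begin{proof}
The case $p=2$ is Lemma~\ref{area}, so let $p>2$. The bound on $p$ gives $0\leqslant\beta\leqslant1$.

We may assume that $\mu=|\mu|e^{i\vartheta}$ with $|\mu|\in\mathscr C^\infty_\circ(\DD)$ and $\vartheta$ smooth and real. Indeed, cutting off and mollifying the modulus, and mollifying the argument, we get coefficients $\mu_j$ of this kind with $|\mu_j|\leqslant k$ and $\mu_j\to\mu$ almost everywhere. By \eqref{stable} the non-negative integrands converge almost everywhere along a subsequence, and Fatou's lemma applies.

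For $\lambda\in\DD$ set
\[
\tau_\lambda=\frac{(1-\beta)\lambda}{1+\beta\lambda},
\qquad\mu_\lambda=e^{i\vartheta}\tau_\lambda .
\]
We have $|1+\beta\lambda|\geqslant1-\beta$, and $\beta=1$ outside $\DD$. Hence $|\mu_\lambda|\leqslant|\lambda|\chi_\DD$, and Lemma~\ref{log} applies to the principal solutions $F^\lambda$. Direct computation gives $\tau_{1/(p-1)}=|\mu|$, so that $F^{1/(p-1)}=f$. It also gives
\begin{equation}\label{identity}
1+\tau_\lambda=\frac{1+\lambda}{1+\beta\lambda},\qquad
1-|\tau_\lambda|^2-\beta|1+\tau_\lambda|^2
=\frac{(1-\beta)(1-|\lambda|^2)}{|1+\beta\lambda|^2}\geqslant0 .
\end{equation}

Fix $z\in\DD$. By Lemma~\ref{log}, the function
\[
u(\lambda)=\log\big|(1+\tau_\lambda(z))\,F^\lambda_z(z)\big|
\]
is harmonic in $\DD$, with $u(0)=0$ and $e^{u(1/(p-1))}=|Df(z)|$. By \eqref{identity},
\[
\beta(z)\,e^{2u(\lambda)}\leqslant\big(1-|\tau_\lambda(z)|^2\big)|F^\lambda_z(z)|^2=J(z,F^\lambda).
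\]
For $2<q<p$ the Averaging Lemma therefore yields
\[
\beta(z)\,|Df(z)|^q\leqslant\int J(z,F^\lambda)\dd\nu(\lambda),
\]
which is \eqref{pointwise}. Integrating over $\DD$ and using Lemma~\ref{area}, we obtain $\int_\DD\beta|Df|^q\leqslant\pi$. Let $q\nearrow p$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{first} and \ref{second}]
In Theorem~\ref{first} the case $p=2$ is the identity $\int_\Omega J(z,f)=|\Omega|$. Let $p>2$, rescale so that $\Omega\subset\DD$, and extend $f$ by the identity. The extension lies in $\W^{1,2}_{loc}(\C)$, and $Df=Id$ almost everywhere outside $\Omega$. The condition $\B_p(Df)\geqslant0$ says that $|f_{\bar z}|\leqslant|f_z|/(p-1)$. So $f$ is a principal solution with $k=1/(p-1)$, and Theorem~\ref{main} gives
\[
\int_\Omega\B_p(Df)\dd z+|\DD\setminus\Omega|\leqslant\pi .
\]
This is \eqref{goal}.

In Theorem~\ref{second}, injectivity gives $\int_\Omega|Df|^2\leqslant K\int_\Omega J(z,f)\leqslant K|\Omega|$. Thus $f-Id$ lies in $\W^{1,2}(\Omega)$ and vanishes continuously on $\partial\Omega$, so it lies in $\W^{1,2}_0(\Omega)$. By \eqref{lower} we have $\B_p(Df)\geqslant0$, and Theorem~\ref{first} applies. The equality statement is proved below.
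\end{proof}

\section{Mappings that Give Equality}\label{radial}

For completeness we verify the examples of \cite[Section~5]{AIPS}; the computation goes back to \cite{BM}. Let $2\leqslant p\leqslant2K/(K-1)$, and let $\varphi$ be an absolutely continuous increasing homeomorphism of $[0,R]$ with
\[
\frac{\varphi(t)}{Kt}\leqslant\varphi'(t)\leqslant\frac{\varphi(t)}t\quad\text{a.e.},
\qquad\varphi(t)=o(t^{1-2/p})\quad\text{as }t\to0 .
\]
The map $g(z)=\varphi(|z|)\,z/|z|$ is $K$-quasiconformal and fixes the circle $|z|=R$ pointwise. With $t=|z|$ we have $|Dg|=\varphi/t$ and $J(z,g)=\varphi\varphi'/t$. Hence
\[
0\leqslant\B_p(Dg)=\frac1{2t}\big(t^{2-p}\varphi^p\big)',
\qquad\text{and so}\qquad
\int_{|z|<R}\B_p(Dg)\dd z=\pi R^2 .
\]

Suppose that a map equals $az+b$ on a disk $B(z_0,R)\subset\Omega$, and replace it there by $a\,g(z-z_0)+az_0+b$. Since $\B_p(aA)=|a|^p\B_p(A)$ for $a\in\C$, its Burkholder integral does not change. The \emph{piecewise radial mappings} are those obtained from the identity by finitely many such steps, together with their limits in $\W^{1,p}(\Omega)$. The integral passes to these limits because $\B_p$ is continuous and $p$-homogeneous. Hence all these mappings give equality in \eqref{goal} and, when $\Omega=\DD$, in \eqref{mainineq}.

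\end{document}
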